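\documentclass[oneside,english]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Norms of $K$-types and the explicit induction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the dual pairs $(O(p,q),Sp(2n,\R))$ with $p+q$ even, Fan's explicit
induction principle gives the Langlands parameters of all higher theta lifts
in a Witt tower, starting from any nonzero lift to the larger member. Its
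original proof rests on the complete description of the (almost) equal rank
correspondence by Moeglin and Paul. We prove it without that description, and
for both towers at once. The new ingredient is an elementary comparison of
Vogan norms of $K$-types, obtained by counting boxes in Young diagrams.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Howe's duality theorem \cite{Howe} matches irreducible representations of the
two members of a real reductive dual pair, but it does not say what happens to
their Langlands parameters. For $(O(p,q),Sp(2n,\R))$ with $p+q=2n$ or $2n+2$,
this was worked out by Moeglin \cite{Moeglin} and Paul \cite{Paul}. See
\cite{LWZ} for a recent reformulation, and \cite{SunZhu} for a survey of other
dual pairs. Fan \cite{Fan} deduced from their results a formula for moving up
a Witt tower, which reduces the description of all theta lifts from a fixed
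$O(p,q)$ to finitely many values of $n$. This paper gives a direct proof of
Fan's formula.

\subsection{Description of the problem}

Throughout, $p+q$ is even, and
\[
m=\frac{p+q}{2},\qquad \delta=\frac{p-q}{2}.
\]
We normalize the oscillator representation $\omega$ of
$O(p,q)\times Sp(2n,\R)$ as in \cite{Paul,Fan}. Write $\mathcal{R}(G)$ for the
admissible dual of $G$. Two irreducible representations \emph{correspond} if
their tensor product is a quotient of $\omega$. By \cite{Howe}, each then
determines the other. The resulting lifts to $Sp(2n,\R)$ and to $O(p,q)$ are
denoted by $\theta_n$ and $\theta_{p,q}$, with value $0$ on representations
that do not occur.

Following \cite{Vogan84,Paul}, we write the elements of
$\mathcal{R}(Sp(2n,\R))$ as $\pi(\lambda_d,\Psi,\mu,\nu,\varepsilon,\kappa)$,
and those of $\mathcal{R}(O(p,q))$ as
$\pi_\zeta(\lambda_d,\xi,\Psi,\mu,\nu,\varepsilon,\kappa)$; see Subsection
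\ref{sub:Langlands}. The problem is to compute the parameters of the higher
lifts from those of a given one.

\subsection{Explicit induction principle}

\begin{thm}[{\cite[Th.~1.1]{Fan}}]\label{thm:main}
Let $k$ be a positive integer.

(1) Suppose that $m\leqslant n$, and that $\sigma\in\mathcal{R}(O(p,q))$ has a
nonzero lift $\theta_n(\sigma)=\pi(\lambda_d,\Psi,\mu,\nu,\varepsilon,\kappa)$.
Then the parameters of $\theta_{n+k}(\sigma)$ are obtained by appending to
$(\varepsilon,\kappa)$ the pairs
\[
((-1)^{\delta},\ n-m+j),\qquad 1\leqslant j\leqslant k.
\]

(2) Suppose that $m\geqslant n+1$, and that $\sigma\in\mathcal{R}(Sp(2n,\R))$
has a nonzero lift
$\theta_{p,q}(\sigma)=\pi_\zeta(\lambda_d,\xi,\Psi,\mu,\nu,\varepsilon,\kappa)$.
Then $\zeta=\xi=1$, and the parameters of $\theta_{p+k,q+k}(\sigma)$ are
obtained by appending to $(\varepsilon,\kappa)$ the pairs
\[
(1,\ m-n+j-1),\qquad 1\leqslant j\leqslant k.
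\]

In both cases the following \emph{modification} is understood. Two pairs
$(\varepsilon_i,\kappa_i)$ and $(\varepsilon_j,\kappa_j)$ with
$\kappa_i=\pm\kappa_j$ and $\varepsilon_i\neq\varepsilon_j$ are replaced by one
pair $(0,2\kappa_i)$ in $(\mu,\nu)$.
\end{thm}

The cases $m=n$ of (1) and $m=n+1$ of (2) go back to Paul \cite{Paul}. The only
general proof that we know of is Fan's. It runs as follows. Let $\pi$ and
$\pi^+$ be consecutive lifts of a representation $\pi'$. By Kudla's induction
principle, $\pi^+$ is a constituent of a representation $I(\pi)$ parabolically
induced from $\pi$. To identify it, one shows that it contains a lowest
$K$-type of $I(\pi)$. For this, Fan takes from the (almost) equal rank
correspondence \cite[Th.~15, Th.~18, Cor.~37]{Paul} the shape of the parameters
of $\pi$ and the fact that its lowest $K$-types have minimal degree. The lowest
$K$-types at the two levels are then computed from the parameters and compared,
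separately for each tower.

\subsection{Comparison of norms}

We keep the plan of recognizing $\pi^+$ by a lowest $K$-type, which is common
to \cite{Moeglin,AB,Paul,Fan}, and replace the way of finding one. Starting
from an \emph{arbitrary} $K$-type $\Lambda$ of $I(\pi)$, we produce a chain
\[
\Lambda\rightsquigarrow\Lambda_0\rightsquigarrow M\rightsquigarrow N
\]
of $K$-types of $I(\pi)$, $\pi$, $\pi'$ and $\pi^+$ respectively. The first
arrow is Frobenius reciprocity. The other two are the step by which Howe
\cite{Howe} compares minimal degrees. When $K$-types are labelled by pairs of
Young diagrams, each arrow only removes boxes. We show that the whole chain
cannot increase Vogan's norm (Lemma \ref{lem:norm} and Proposition
\ref{prop:key}). So $N$ is lowest whenever $\Lambda$ is.

No case of the explicit correspondence is used. Formulas for lowest $K$-types
enter only in the proof that $\zeta=\xi=1$, because these two labels are
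defined by the signs of lowest $K$-types. The rules needed there are quoted in
Appendix \ref{App:signs}. We do not revisit the application to $p+q=4$ in
\cite{Fan}.

\section{Parametrization}

This section fixes notation that covers both groups, and states the standard
results that we use. A \emph{constituent} is an irreducible subquotient.

\subsection{Notations for the dual pair}

From now on $(G,G')$ denotes the pair $O(p,q)$, $Sp(2n,\R)$ \emph{in either
order}. We attach to $G$ a maximal compact subgroup $K$, the next group $G^+$
in its tower, its rank $r$, and two constants $c$ and $\varepsilon_0$:
\[
\begin{array}{c|c|c|c|c|c}
G & K & G^+ & r & c & \varepsilon_0\\ \hline
Sp(2n,\R) & U(n) & Sp(2n+2,\R) & n & 0 & (-1)^{\delta}\\
O(p,q) & O(p)\times O(q) & O(p+1,q+1) & m & 1 & 1
\end{array}
\]
The symbols $K'$, $r'$, $K^+$, $K'^{+}$ have the evident meanings. Put
\[
s=r-r'+1-c,
\]
and call $G$ the \emph{larger member} if $s\geqslant1$. This is the hypothesis
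of Theorem \ref{thm:main}(1) when $G$ is symplectic, and that of Theorem
\ref{thm:main}(2) when $G$ is orthogonal. It implies $r=\max\{m,n\}$. For the
pairs $(G^+,G')$ and $(G^+,G'^{+})$, the number $\delta$ is unchanged, while
$s$ becomes $s+1$ and $s$ respectively.

\subsection{Parametrization for $K$-types}

A \emph{bipartition} is a pair $\Lambda=(\alpha,\beta)$ of Young diagrams. Let
$|\Lambda|$ be its total number of boxes. Write $\alpha_i$ for the row lengths
of $\alpha$, and $\alpha^t_j$ for its column lengths. We write
$M\subseteq\Lambda$ for inclusion of both diagrams, and $M\prec\Lambda$ if
moreover at most one box has been removed from each column. Let
$S^\alpha\C^l$ be the representation of $GL(l,\C)$ with highest weight
$\alpha$, taken to be zero if $\alpha^t_1>l$.

For any bipartition $\Lambda$ we define a representation $S_K(\Lambda)$ of $K$,
usually reducible, and a vector $v_K(\Lambda)$. We also label the $K$-types by
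bipartitions (cf.\ \cite{Weyl}).

\begin{itemize}
\item For $K=U(n)$, put
\[
S_K(\Lambda)={\det}^{\delta}\otimes S^\alpha\C^n\otimes(S^\beta\C^n)^*,
\qquad v_K(\Lambda)=(\alpha_i-\beta_{n+1-i})_{1\leqslant i\leqslant n}.
\]
The $K$-types are the $\Lambda$ with $\alpha^t_1+\beta^t_1\leqslant n$. The
highest weight of $\Lambda$ is $v_K(\Lambda)+(\delta,\dots,\delta)$. A real
vector is \emph{dominant} if its entries are nonincreasing.

\item For $K=O(p)\times O(q)$, put
\[
S_K(\Lambda)=S^\alpha\C^p\boxtimes S^\beta\C^q,\qquad
v_K(\Lambda)=\bigl((\alpha_i-\alpha_{p+1-i})_{i\leqslant p/2};\
(\beta_i-\beta_{q+1-i})_{i\leqslant q/2}\bigr).
\]
The $K$-types are the $\Lambda$ with $\alpha^t_1+\alpha^t_2\leqslant p$ and
$\beta^t_1+\beta^t_2\leqslant q$. Here $\Lambda$ stands for the traceless part
$[\alpha]\boxtimes[\beta]$ of $S_K(\Lambda)$, which has highest weight
$v_K(\Lambda)$. A real vector is \emph{dominant} if each of its two parts is
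nonincreasing and nonnegative.
\end{itemize}
One bipartition may thus be both a $K$-type and a $K'$-type. A bipartition
contained in a $K$-type is again a $K$-type, and $v_K(\Lambda)$ is always
dominant.

\begin{lem}\label{lem:classical}
(1) If a $K$-type $M$ occurs in the restriction of a $K^+$-type $\Lambda$, then
$M\prec\Lambda$.

(2) If $M\prec\Lambda$ are bipartitions, then $S_K(M)$ embeds in
$S_{K^+}(\Lambda)|_K$.

(3) If a $K$-type $M$ occurs in $S_K(\Lambda)$, then $M\subseteq\Lambda$ and
$|\Lambda|-|M|$ is even.

(4) If a $K$-type $M$ occurs in $S_K(\Lambda)$, then
$\langle v_K(M),x\rangle\leqslant\langle v_K(\Lambda),x\rangle$ for all
dominant $x$.
\end{lem}

\begin{proof}
Parts (1) and (2) are the classical interlacing rules; see \cite[Ch.~8]{GW},
and \cite[Ch.~2]{KS} for the full orthogonal groups.

(3) Let $K=U(n)$. The highest weight of a constituent of a tensor product is
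the highest weight of either factor plus a weight of the other. So
$-\beta_{n+1-i}\leqslant v_K(M)_i\leqslant\alpha_i$, which gives
$M\subseteq\Lambda$. The action of $-1\in K$ gives the parity. For $O(p)$,
recall that the polynomial ring $\bigoplus S^\alpha\C^p\boxtimes S^\alpha\C^p$
on $p\times p$ matrices is generated over the $O(p)$-invariants by the
harmonics $\bigoplus[\tilde\alpha]\boxtimes S^{\tilde\alpha}\C^p$ \cite{KV}. So
if $[\tilde\alpha]$ occurs in $S^\alpha\C^p$, then $S^\alpha\C^p$ occurs in
$S^{\tilde\alpha}\C^p\otimes\Sym(\Sym^2\C^p)$. Both claims now follow from
Pieri's rule.

(4) View $x$ as an element of the complexified Cartan subalgebra of $K$. On
$\C^p$ its eigenvalues are the entries of the first part of $x$ and their
negatives, together with $0$ if $p$ is odd; similarly on $\C^q$. A
diagonalizable operator with eigenvalues $a_1\geqslant\dots\geqslant a_l$ on
$\C^l$ has largest eigenvalue $\sum\alpha_ia_i$ on $S^\alpha\C^l$. Hence, after
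dropping the common twist ${\det}^\delta$ for $U(n)$, the largest eigenvalue of
$x$ on $S_K(\Lambda)$ is $\langle v_K(\Lambda),x\rangle$, while
$\langle v_K(M),x\rangle$ is one of its eigenvalues.
\end{proof}

\subsection{Harmonics}

The next lemma holds for either order of the pair, whatever the sizes of its
members.

\begin{lem}[\cite{Howe}]\label{lem:Howe}
Let $\pi\in\mathcal{R}(G)$ and $\pi'\in\mathcal{R}(G')$ correspond. If $\pi$
contains the $K$-type $\Lambda$, then $\pi'$ contains a $K'$-type that occurs
in $S_{K'}(\Lambda)$.
\end{lem}

\begin{proof}
Let $\mathcal{F}$ be the Fock space of $\omega$, and $\mathcal{H}(K)$ its
subspace of $K$-harmonic polynomials. Their $\Lambda$-isotypic parts satisfy
\[
\mathcal{F}_\Lambda=U(\mathfrak{g}')\,\mathcal{H}(K)_\Lambda,\qquad
\mathcal{H}(K)_\Lambda\cong\Lambda\boxtimes S_{K'}(\Lambda)
\quad\text{as a $K\times K'$-module}.
\]
The first identity is from \cite[\S3]{Howe} (see also \cite[\S1.2]{Zhu}), and
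the second is from \cite{KV}. A surjection $\mathcal{F}\to\pi\otimes\pi'$ of
Harish-Chandra modules is nonzero on $\mathcal{F}_\Lambda$, and therefore on
$\mathcal{H}(K)_\Lambda$.
\end{proof}

\subsection{Parametrization for $\mathcal{R}(G)$}\label{sub:Langlands}

Vogan's \emph{norm} of a $K$-type $\Lambda$ with highest weight $w$ is
$\|\Lambda\|=\langle w+2\rho_K,w+2\rho_K\rangle$, where $2\rho_K$ is the sum of
the positive roots of $K$. The $K$-types of least norm in a representation are
its \emph{lowest $K$-types}.

We recall the classification from \cite{Vogan84,Paul}. Let $\gamma$ denote a
tuple $(\lambda_d,\Psi,\mu,\nu,\varepsilon,\kappa)$ for $Sp(2n,\R)$, or
$(\lambda_d,\xi,\Psi,\mu,\nu,\varepsilon,\kappa)$ for $O(p,q)$. It describes a
representation of a Levi subgroup
$G_0\times\prod_iGL(2,\R)\times\prod_jGL(1,\R)$, where $G_0$ is $Sp(2n_0,\R)$
or $O(2p_0,2q_0)$.
\begin{itemize}
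\item On $G_0$ it is the limit of discrete series with Harish-Chandra
parameter $\lambda_d$, positive system $\Psi$ and, in the orthogonal case, sign
$\xi$. One has $\xi=1$ unless $\lambda_d$ has a zero entry.
\item On the $i$th copy of $GL(2,\R)$ it is the relative limit of discrete
series $\tau(\mu_i,\nu_i)$. This has infinitesimal character
$\frac12(\nu_i+\mu_i,\nu_i-\mu_i)$ and lowest $O(2)$-type $[\mu_i+1]$.
\item On the $j$th copy of $GL(1,\R)$ it is
$\chi(\varepsilon_j,\kappa_j)=\sgn^{(1-\varepsilon_j)/2}|\cdot|^{\kappa_j}$.
\end{itemize}
The \emph{non-parity condition} is imposed: $\mu_i$ is odd if $\nu_i=0$;
$\varepsilon_i=\varepsilon_j$ if $\kappa_i=\pm\kappa_j$; and, in the symplectic
case, $\varepsilon_j=(-1)^{n_0}$ if $\kappa_j=0$.

Normalized induction from a parabolic subgroup for which the real parts of the
exponents are dominant gives the \emph{standard module} $X(\gamma)$. Its
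irreducible quotients are its \emph{Langlands quotients}. There is just one,
$\pi(\gamma)$ or $\pi_1(\gamma)$, unless $G$ is orthogonal, $\kappa$ has a zero
entry and $\lambda_d$ has none. In that case there are two,
$\pi_{1}(\gamma)$ and $\pi_{-1}(\gamma)=\pi_1(\gamma)\otimes\det$, labelled as
in Appendix \ref{App:signs}. Every $\pi\in\mathcal{R}(G)$ arises in this way,
from a parameter $\gamma$ that is unique up to reordering the $GL$ factors and
changing signs of the $\nu_i$ and $\kappa_j$. Neither these operations nor the
choice of parabolic subgroup affects the composition factors of the induced
representation.

If $\pi$ has parameter $\gamma$, the squared length of its real Langlands
exponent is
\[
e(\pi)=e(\gamma)=\tfrac12\sum_i(\operatorname{Re}\nu_i)^2
+\sum_j(\operatorname{Re}\kappa_j)^2 .
\]

\begin{lem}[\cite{Vogan79,Vogan81,BW}]\label{lem:standard}
Let $J$ be a constituent of $X(\gamma)$ that is not one of its Langlands
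quotients. Then

(1) $J$ contains no lowest $K$-type of $X(\gamma)$;

(2) $e(J)<e(\gamma)$.
\end{lem}

Part (1) is Vogan's description of the Langlands quotients
\cite{Vogan79}, \cite[Ch.~6]{Vogan81}. Part (2) follows from
\cite[IV.4.13]{BW}: the exponent of $J$ is strictly smaller in the dominance
order, and both exponents are dominant. These sources cover $Sp(2n,\R)$ and
$SO(p,q)$. The statements for $O(p,q)$ follow by restriction to $SO(p,q)$.
Indeed, this turns $X(\gamma)$ into a standard module or a sum of two conjugate
ones, and preserves norms, lengths of exponents and the maximal semisimple
quotient.

\section{Norms of $K$-types}

The following lemma concerns only compact groups. It is where the size
hypothesis of Theorem \ref{thm:main} does its work.

\begin{lem}\label{lem:norm}
Let $G$ be the larger member, and let $\Lambda$ be a $K$-type. Suppose that one
of the following holds.

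(a) $M$ is a $K$-type occurring in $S_K(\Lambda)$.

(b) $M$ is a $K'$-type occurring in $S_{K'}(\Lambda)$.

(c) $\Lambda$ is also a $K'$-type, $M\prec\Lambda$, and $|\Lambda|-|M|$ is even.

\noindent Then $M$ is a $K$-type, and as $K$-types
$\|M\|\leqslant\|\Lambda\|$. In case (b), equality holds only if $M=\Lambda$.
\end{lem}

\begin{proof}
In all cases $M\subseteq\Lambda$ (see Lemma \ref{lem:classical}(3)), so $M$ is
a $K$-type. Put $b=|\Lambda|-|M|$ and $\one=(1,\dots,1)$. Define a dominant
vector $y_K$ by
\[
y_{U(n)}=(n+\delta+1-2i)_{i\leqslant n},\qquad
y_{O(p)\times O(q)}=\bigl((p+1-2i)_{i\leqslant p/2};\ (q+1-2i)_{i\leqslant q/2}\bigr).
\]
The sum of the positive roots is $(n+1-2i)_i$ for $U(n)$ and $(p-2i)_i$ for
$O(p)$. Hence
\begin{equation}\label{eq:norm}
\|\Lambda\|=|v_K(\Lambda)+y_K-c\one|^2 .
\end{equation}

\emph{Case (a).} We have
$\|\Lambda\|-\|M\|=\langle v_K(\Lambda)-v_K(M),x\rangle$ with
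$x=v_K(\Lambda)+v_K(M)+2(y_K-c\one)$. This vector is dominant, so Lemma
\ref{lem:classical}(4) applies.

For the other two cases we count boxes. For an integer $t$, put
\[
h_t(\alpha,\beta)=\sum_i\alpha_i\,(t+\delta+1-2i)+\sum_i\beta_i\,(t-\delta+1-2i).
\]
Since $p=m+\delta$ and $q=m-\delta$, the definitions give
\begin{equation}\label{eq:h}
\langle v_K(N),y_K\rangle=h_r(N)\qquad\text{whenever }S_K(N)\neq0,
\end{equation}
and likewise for $K'$ and $r'$. So \eqref{eq:norm} becomes
\[
\|\Lambda\|=2h_r(\Lambda)+g(\Lambda)+\text{constant},\qquad
g(\Lambda)=|v_K(\Lambda)-c\one|^2 .
\]

When one box is added to a $K$-type and the result is a $K$-type, $g$ changes
by at least $1-2c$. For $U(n)$ this holds because
$g=\sum\alpha_i^2+\sum\beta_i^2$. For $O(p)\times O(q)$, say the box is added
to row $i$ of $\alpha$. If $i\leqslant p/2$, an entry $a\geqslant0$ of $v_K$
becomes $a+1$, and $g$ changes by $2a-1\geqslant-1$. If $i=(p+1)/2$, nothing
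changes. If $i>(p+1)/2$, the new diagram has $\alpha^t_2\leqslant p-i$, so its
rows $p+1-i$ and $i$ both have length $1$. Then an entry $1$ of $v_K$ becomes
$0$, and $g$ changes by $+1$. Building $\Lambda$ from $M$ box by box, we get
\begin{equation}\label{eq:boxes}
\|\Lambda\|-\|M\|\geqslant2\bigl(h_r(\Lambda)-h_r(M)\bigr)+(1-2c)\,b .
\end{equation}

\emph{Case (b).} Apply Lemma \ref{lem:classical}(4) to $K'$, with $x=y_{K'}$.
By \eqref{eq:h} it says that $h_{r'}(\Lambda)\geqslant h_{r'}(M)$, that is,
$h_r(\Lambda)-h_r(M)\geqslant(r-r')b$. Now \eqref{eq:boxes} gives
\[
\|\Lambda\|-\|M\|\geqslant(2s-1)\,b\geqslant b .
\]

\emph{Case (c).} Write $\Lambda=(\alpha,\beta)$, and group the $b$ removed
boxes into pairs in any way. Consider a pair, lying in rows $i$ and $j$. If
both boxes belong to $\alpha$, they are in different columns, so
\[
i+j\leqslant\alpha^t_1+\alpha^t_2\leqslant p\leqslant r+\delta .
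\]
Likewise $i+j\leqslant q\leqslant r-\delta$ if both belong to $\beta$. If one
belongs to each diagram, then
\[
i+j\leqslant\alpha^t_1+\beta^t_1\leqslant n\leqslant r .
\]
In every case the pair contributes at least $2$ to $h_r(\Lambda)-h_r(M)$. So
this difference is at least $b$, and \eqref{eq:boxes} gives
$\|\Lambda\|-\|M\|\geqslant(3-2c)b\geqslant0$.
\end{proof}

\section{Explicit induction principle}

In this section $G$ is the larger member, and $\pi\in\mathcal{R}(G)$
corresponds to $\pi'\in\mathcal{R}(G')$.

\subsection{$K$-types of the next lift}

Let $P\subset G^+$ be the stabilizer of an isotropic line. Its Levi factor is
$G\times GL(1,\R)$. For a representation $\sigma$ of $G$, put
\[
I(\sigma)=\Ind_P^{G^+}\bigl(\sigma\otimes\chi(\varepsilon_0,-s)\bigr).
\]
We start from the simplest case of Kudla's induction principle, and recall its
proof.

\begin{lem}[{\cite{Kudla}, \cite[Th.~30]{Paul}}]\label{lem:Kudla}
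The theta lift $\pi^+$ of $\pi'$ to $G^+$ is nonzero, and it is a constituent
of $I(\pi)$.
\end{lem}

\begin{proof}
In the mixed model, the oscillator representation $\omega^+$ of $G^+\times G'$
acts on $\omega$-valued Schwartz functions on the defining space $\R^{2r'}$ of
$G'$. Evaluation at $0$ is a $G\times G'$-equivariant surjection
$\omega^+\to\omega$. It is invariant under the unipotent radical of $P$, and
transforms under $GL(1,\R)$ by $\chi(\varepsilon_0,r')$. The square root of the
modular character of $P$ is $|\cdot|^{r+1-c}$, and $r'-(r+1-c)=-s$. So
Frobenius reciprocity turns $\omega^+\to\omega\to\pi\otimes\pi'$ into a nonzero
map $\omega^+\to I(\pi)\otimes\pi'$. An irreducible quotient of its image is
$\pi^+\otimes\pi'$, by Howe duality.
\end{proof}

\begin{prop}\label{prop:key}
For every $K^+$-type $\Lambda$ of $I(\pi)$, there is a $K^+$-type $N$ of
$\pi^+$ with $\|N\|\leqslant\|\Lambda\|$.
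\end{prop}

\begin{proof}
By Frobenius reciprocity, $\Lambda|_K$ contains a $K$-type $\Lambda_0$ of
$\pi$. Then $\Lambda_0\prec\Lambda$ by Lemma \ref{lem:classical}(1). The
central element $-1\in G$ acts on $\Lambda_0$, and hence on $\pi$, by
$\varepsilon_0^{r}(-1)^{|\Lambda_0|}$. So $-1\in G^+$ acts on $I(\pi)$ by
$\varepsilon_0^{r+1}(-1)^{|\Lambda_0|}$. It acts on $\Lambda$ by
$\varepsilon_0^{r+1}(-1)^{|\Lambda|}$. Thus $|\Lambda|\equiv|\Lambda_0|\pmod 2$.

Apply Lemma \ref{lem:Howe} twice. First, $\pi'$ contains a $K'$-type $M$
occurring in $S_{K'}(\Lambda_0)$. Next, $\pi^+$ contains a $K^+$-type $N$
occurring in $S_{K^+}(M)$.

By Lemma \ref{lem:classical}(2), $M$ occurs in the restriction of
$S_{K'^{+}}(\Lambda)$ to $K'$. Choose a $K'^{+}$-type $M^+$ of
$S_{K'^{+}}(\Lambda)$ whose restriction contains $M$. By Lemma
\ref{lem:classical}(1) and (3),
\[
M\prec M^+,\qquad |M^+|\equiv|\Lambda|\equiv|\Lambda_0|\equiv|M|\pmod 2 .
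\]
Now use Lemma \ref{lem:norm} for the pair $(G^+,G'^{+})$, whose larger member
is $G^+$. Cases (b), (c) and (a), in this order, show that $M^+$ and $M$ are
$K^+$-types, and that as $K^+$-types
\[
\|\Lambda\|\geqslant\|M^+\|\geqslant\|M\|\geqslant\|N\|.\qedhere
\]
\end{proof}

\subsection{Parameters of the next lift}

For any parameter $\gamma$ of $G$, let $\gamma^+$ be obtained by appending
$(\varepsilon_0,s)$ to $(\varepsilon,\kappa)$, and then making the modification
of Theorem \ref{thm:main} if it applies. As $s\neq0$, the non-parity condition
holds for $\gamma^+$. The principal series of $GL(2,\R)$ induced from
$\chi(1,s)\otimes\chi(-1,s)$ is $\tau(0,2s)$. So, with or without the
modification, induction in stages gives
\begin{equation}\label{eq:stages}
I(X(\gamma))\text{ and }X(\gamma^+)\text{ have the same composition factors.}
\end{equation}
In both cases $e(\gamma^+)=e(\gamma)+s^2$.

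\begin{prop}\label{prop:step}
If $\pi$ has parameter $\gamma$, then $\pi^+$ is a Langlands quotient of
$X(\gamma^+)$.
\end{prop}

\begin{proof}
Let $a$ be the least norm of a $K^+$-type of $X(\gamma^+)$. We first check that
$I(\pi)$ has a $K^+$-type of norm $a$. Choose a constituent $J$ of
$X(\gamma^+)$ that has one. By Lemma \ref{lem:standard}(1), $J$ has parameter
$\gamma^+$. By \eqref{eq:stages}, it is a constituent of $I(\sigma)$ for some
constituent $\sigma$ of $X(\gamma)$. If $\gamma_1$ is the parameter of
$\sigma$, then $J$ is also a constituent of $X(\gamma_1^+)$, again by
\eqref{eq:stages}. So Lemma \ref{lem:standard}(2) gives
\[
e(\gamma)+s^2=e(J)\leqslant e(\gamma_1^+)=e(\sigma)+s^2 .
\]
By the same lemma, $\sigma$ must be a Langlands quotient of $X(\gamma)$. Thus
$\sigma=\pi$, or $G$ is orthogonal and $\sigma=\pi\otimes\det$. Since
$I(\pi\otimes\det)=I(\pi)\otimes\det$, and twisting by $\det$ preserves norms,
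$I(\pi)$ has a $K^+$-type of norm $a$ in either case.

By Proposition \ref{prop:key}, $\pi^+$ has a $K^+$-type of norm at most $a$. By
Lemma \ref{lem:Kudla} and \eqref{eq:stages}, $\pi^+$ is a constituent of
$X(\gamma^+)$. Lemma \ref{lem:standard}(1) completes the proof.
\end{proof}

\subsection{The signs $\zeta$ and $\xi$}

\begin{prop}\label{prop:signs}
Every lowest $K$-type of $\pi$ is also a $K'$-type. If $G=O(p,q)$ and
$\pi=\pi_\zeta(\lambda_d,\xi,\Psi,\mu,\nu,\varepsilon,\kappa)$, then
$\zeta=\xi=1$.
\end{prop}

\begin{proof}
Let $\Lambda=(\alpha,\beta)$ be a lowest $K$-type of $\pi$. By Lemma
\ref{lem:Howe}, $\pi'$ contains a $K'$-type $M$ occurring in $S_{K'}(\Lambda)$,
and $\pi$ contains a $K$-type $N$ occurring in $S_K(M)$. Lemma \ref{lem:norm}
gives $\|N\|\leqslant\|M\|\leqslant\|\Lambda\|$. As $\Lambda$ is lowest, these
are equalities, and so $\Lambda=M$ is a $K'$-type.

Let $G=O(p,q)$. We have just shown that
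$\alpha^t_1+\beta^t_1\leqslant n<m$. In the notation of Appendix
\ref{App:signs}, this says by \eqref{eq:signs} that
\[
\Delta:=\eta_1z_1+\eta_2z_2>0\qquad\text{for every lowest $K$-type of }\pi .
\]
If neither $\lambda_d$ nor $\kappa$ has a zero entry, then $\zeta=\xi=1$ by
definition. Otherwise we are in case (A) or (B) of Proposition
\ref{prop:Paul}.

In case (A), $\Delta$ equals $\zeta\xi(z_1+z_2)$ or $\zeta\xi|z_1-z_2|$. Hence
$\zeta\xi=1$. The two labels are never both $-1$, so $\zeta=\xi=1$.

Case (B) cannot occur. There, by the remark in Appendix \ref{App:signs}, $\pi$
also has a lowest $K$-type with $z_1$ and $z_2$ interchanged. If $t_+<t_-$,
then $\Delta=\zeta(z_1-z_2)$. If $t_+\geqslant t_-$, then
$|z_1-z_2|\geqslant t_-\geqslant1$ and
$\Delta=\zeta\sgn(z_1-z_2)(z_1+z_2)$. Either way the interchange replaces
$\Delta$ by $-\Delta$, which contradicts its positivity.
\end{proof}

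\begin{rem*}
The first assertion was known as a consequence of the equal rank
correspondence; see \cite[Cor.~37]{Paul} and \cite[\S3]{Fan}.
\end{rem*}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $G=Sp(2n,\R)$ in (1) and $G=O(p,q)$ in (2). Let $\pi'=\sigma$, and let
$\pi$ be its lift to $G$. Then $G$ is the larger member, and so is every later
group in its tower. Apply Proposition \ref{prop:step} $k$ times. This appends
the pairs
\[
(\varepsilon_0,s),\ (\varepsilon_0,s+1),\ \dots,\ (\varepsilon_0,s+k-1),
\]
which are those in the theorem, since $s=n-m+1$ in (1) and $s=m-n$ in (2).
Their exponents are distinct and positive, so modifying after each step has the
same effect as modifying at the end. In (2), Proposition \ref{prop:signs} gives
$\zeta=\xi=1$ both for $\theta_{p,q}(\sigma)$ and for
$\theta_{p+k,q+k}(\sigma)$.
\end{proof}

\appendix

\section{Signs of lowest $K$-types for $O(p,q)$}\label{App:signs}

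Here we quote the rules that relate the labels $\zeta$ and $\xi$ to lowest
$K$-types. They belong to the classification of $\mathcal{R}(O(p,q))$ and do
not involve the theta correspondence.

In \cite{Paul}, a $K$-type $(\alpha,\beta)$ is recorded by its highest weight
$(w_1;w_2)$ and two \emph{signs} $(\eta_1,\eta_2)$. If $w_1$ has $x_1$ nonzero
entries, then $\alpha^t_1=x_1$ when $\eta_1=1$, and $\alpha^t_1=p-x_1$ when
$\eta_1=-1$. The same holds for $w_2$, $x_2$, $\beta$, $q$ and $\eta_2$. With
$z_1=\frac p2-x_1\geqslant0$ and $z_2=\frac q2-x_2\geqslant0$, this gives
\begin{equation}\label{eq:signs}
\eta_1z_1+\eta_2z_2=m-\alpha^t_1-\beta^t_1 .
\end{equation}
Put $u=1$ if $z_1>z_2$, that is, if $w_1$ has more zero entries than $w_2$. Put
$u=-1$ otherwise.

\begin{prop}[{\cite[Prop.~10, Prop.~13]{Paul}}]\label{prop:Paul}
Let $\pi=\pi_\zeta(\lambda_d,\xi,\Psi,\mu,\nu,\varepsilon,\kappa)$ and
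$t_\pm=\#\{j\mid\varepsilon_j=\pm1\}$.

(1) Consider the two cases
\begin{itemize}
\item[(A)] $\lambda_d$ has a zero entry, or some
$(\varepsilon_j,\kappa_j)=(1,0)$;
\item[(B)] $\lambda_d$ has no zero entry, and some
$(\varepsilon_j,\kappa_j)=(-1,0)$.
\end{itemize}
In these cases the signs $(\eta_1,\eta_2)$ of any lowest $K$-type of $\pi$ are
as follows.
\[
\begin{array}{c|c|c}
 & t_+\geqslant t_- & t_+<t_-\\ \hline
\mathrm{(A)} & \zeta\xi\cdot(1,1) & \zeta\xi\cdot(u,-u)\\
\mathrm{(B)} & \zeta\cdot(u,u) & \zeta\cdot(1,-1)
\end{array}
\]

(2) Suppose that $\lambda_d$ has no zero entry. Put
\[
l=\#\{i\mid\mu_i=0\}+\min\{t_+,t_-\},\qquad
f=\#\{i\mid\mu_i=0\}+\lfloor(t_++t_-)/2\rfloor .
\]
The highest weight of each lowest $K$-type of $\pi$ has one of the forms
\[
(*,\dots,*,1^{l},0^{f-l};\ *,\dots,*,0^{f}),\qquad
(*,\dots,*,0^{f};\ *,\dots,*,1^{l},0^{f-l}),
\]
and both forms occur. Exponents denote repetition. Each $*$ is an integer
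within $\frac12$ of a number
\[
a+\tfrac12\pm\Bigl(\tfrac12D(a)+\sum_{0<b<a}D(b)\Bigr),\qquad
0<a\in\tfrac12\mathbb{Z}.
\]
Here $D(b)\in\{0,\pm1\}$ is the multiplicity of $b$ in the first part of
$\lambda_d$ minus its multiplicity in the second part.
\end{prop}

\begin{rem*}
The entries of $\lambda_d$ are integers, so the last bracket has absolute value
at most $a-\frac12$. Hence every $*$ is positive. The two forms in (2)
therefore have $z_1$ and $z_2$ interchanged, and
$|z_1-z_2|=l\geqslant\min\{t_+,t_-\}$.
\end{rem*}

\end{document}
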